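\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Lp}{\mathbb L^p}
\newcommand{\Pp}{\mathcal P_p(\mathbb R^d)}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Sharp comparison principles for convex Hamilton-Jacobi-Bellman equations on Wasserstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a comparison principle for convex Hamilton-Jacobi equations on the $p$-Wasserstein space over $\R^d$. The sub-solution is subject to no growth condition, the source term is merely continuous, and the super-solution may decrease like a multiple of the $p$-th moment, for which we find the optimal constant. For Hamiltonians which depend only on the gradient, our structure condition is necessary and sufficient.
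\end{abstract}

\section{Introduction}

Starting from a recent theorem of Bertucci and Lions \cite{BL}, we determine in this article how far the comparison principle extends for unbounded viscosity solutions to the Hamilton-Jacobi-Bellman (HJB) equation
\begin{equation}\label{hjb}
U(\mu)+\int_{\R^d}H(x,D_\mu U(\mu)(x),\mu)\,\mu(dx)=F(\mu)\quad\text{in }\Pp,
\end{equation}
where $H(x,q,\mu)$ is convex in $q$ and $F$ is continuous.

In finite dimension, Alvarez \cite{Alvarez} discovered that convexity makes it possible to compare solutions of arbitrary growth at $+\infty$. Theorem 5.3 of \cite{BL} brings this fact to Wasserstein spaces. It requires that $H(x,\cdot)$ be minimal at $0$, that $F$ and the two functions to be compared be above $-C(1+M_p^{1/p})$, where $M_p$ is the $p$-th moment, and that the sub-solution be continuous and bounded from above on bounded sets. Our main result, Theorem \ref{thm:main}, contains this theorem and improves it in three directions.

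The first one is the structure of $H$. We only ask that $H(x,\theta_0q,\mu)\le\tau_0H(x,q,\mu)+C$ for some $0<\theta_0<\tau_0<1$. This holds whenever $H$ is bounded from below, and for many Hamiltonians which are not. When $H=H(q)$, we show that the comparison principle is false as soon as this condition fails.

The second one is the growth. Nothing is asked of the sub-solution $U$, and the super-solution $V$ and the source term need only satisfy $V\ge-\lambda M_p-C$ and $F\ge-\kappa M_p-C$. We find exactly the pairs $(\kappa,\lambda)$ which are admissible for our class of Hamiltonians. If $H$ is bounded from below, the bound on $F$ can be dropped altogether, for an explicit and optimal range of $\lambda$.

The third one is the regularity. For any upper semi continuous sub-solution, we prove that its lower semi continuous envelope satisfies $U_*\le V$. We obtain $U\le V$ when $F$ is uniformly continuous on bounded sets, and we show that this stronger conclusion can fail for a bounded continuous $F$.

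Definitions and standing assumptions are gathered in Section \ref{sec:prel}. In Section \ref{sec:local}, we prove a comparison result on bounded sets which needs no uniform continuity of the source term. Section \ref{sec:trunc} introduces a truncation of sub-solutions which replaces the minimum used in \cite{Alvarez,BL}. The main result, its optimality and its time dependent version are in Section \ref{sec:comp}. Existence of solutions is not addressed.

\subsection*{Bibliographical comments}

Unbounded viscosity solutions in $\R^d$ are studied, among others, in \cite{CL,Alvarez,DL,KL}. Power-like bounds adapted to the growth of $H$, as well as convex combinations with a smooth sub-solution, are classical in this literature. In particular, Alvarez already sharpens his linear lower bound when the behavior of $H$ at infinity is known.

On Wasserstein spaces, we use the notion of solution of \cite{BL}, and we refer to \cite{Bbook} for a general presentation and for the case of bounded uniformly continuous solutions. The variational principle of \cite{BL} has since been complemented by a linear one in \cite{BRNP}, and Alvarez's argument is applied to the control of the Dyson equation in \cite{BLS}. Equations with singular terms, as in \cite{CKT,BLS}, are outside the scope of this paper.

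Section \ref{sec:local} borrows two ideas from the finite dimensional theory. One is the observation of Barron and Jensen \cite{BJ} that sub-solutions of convex equations can be tested from below. The other is the use of an auxiliary time variable in the inf-convolution for stationary problems, see Barles \cite{Barles}.

\subsection*{Notation}

We fix $p\in(1,\infty)$ and set $p'=p/(p-1)$. The space $\Pp$ of probability measures with $M_p(\mu):=\int|x|^p\mu(dx)<\infty$ carries the Wasserstein distance $\mathcal W_p$. We write $\Lp$ for the space of $p$-integrable $\R^d$ valued random variables on a fixed atomless Polish probability space, and $\cL(X)$ for the law of $X$. The dual of $\Lp$ is identified with $\mathbb L^{p'}$ through $\langle Z,X\rangle=\E[Z\cdot X]$. The norms of a Banach space and of its dual are both written $\|\cdot\|$, and $B(x,r)$, $\bar B(x,r)$ are the open and closed balls. The u.s.c.\ (upper semi continuous) and l.s.c.\ (lower semi continuous) envelopes of $u$ are $u^*$ and $u_*$. A modulus is a continuous, concave, non-decreasing function on $\R_+$ which vanishes at $0$.

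\section{Preliminary results and definitions}\label{sec:prel}

Throughout the paper, $F:\Pp\to\R$ is continuous, $H$ is real valued and convex in $q$, and there are $a>0$ and $C_0\ge0$ such that
\begin{equation}\label{H1}
H(x,q,\mu)\le a|q|^{p'}+C_0\quad\text{for all }x,q,\mu.
\end{equation}
We also assume that, for every $R>0$, there is a modulus $\omega_R$ such that, for all $x,y,q\in\R^d$ and whenever $M_p(\mu),M_p(\nu)\le R$,
\begin{equation}\label{H2}
|H(x,q,\mu)-H(y,q,\nu)|\le\omega_R\big((1+|q|)(|x-y|+\mathcal W_p(\mu,\nu))\big).
\end{equation}
All of this follows from the hypotheses of \cite[Theorem 5.3]{BL}.

Let $\gamma$ be a probability measure on $\R^d\times\R^d$ with first marginal $\mu$ and second marginal in $\mathcal P_{p'}(\R^d)$. We write $\gamma\in\partial^+U(\mu)$ if
\[
U(\cL(Y))\le U(\mu)+\E[Z\cdot(Y-X)]+o(\|Y-X\|)\quad\text{as }\|Y-X\|\to0,
\]
uniformly over all $(X,Z,Y)$ with $\cL(X,Z)=\gamma$. The reverse inequality defines $\partial^-U(\mu)$.

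\begin{definition}
A sub-solution to \eqref{hjb} is an u.s.c.\ function $U:\Pp\to\R$ such that
\[
U(\mu)+\int H(x,q,\mu)\,\gamma(dx,dq)\le F(\mu)\quad\text{for all }\mu\text{ and all }\gamma\in\partial^+U(\mu).
\]
A super-solution is a real valued l.s.c.\ function which satisfies the reverse inequality on its sub-differentials. A function $U$ is a solution if $U^*$ is a sub-solution and $U_*$ is a super-solution.
\end{definition}

We denote lifts by lower case letters: $u(X)=U(\cL(X))$, $f(X)=F(\cL(X))$, and so on. We also set $\cH(X,Z)=\E[H(X,Z,\cL(X))]$. On a Banach space, $\partial^+$ and $\partial^-$ stand for the Fr\'echet super and sub-differentials, and viscosity sub and super-solutions are defined with them. By \cite[Proposition 2.1]{BL}, $Z\in\partial^\pm u(X)$ if and only if $\cL(X,Z)\in\partial^\pm U(\cL(X))$. Hence $U$ is a sub-solution (resp.\ super-solution) to \eqref{hjb} exactly when $u$ is one to
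\begin{equation}\label{lift}
u+\cH(X,Du)=f\quad\text{in }\Lp.
\end{equation}
Since $U_*\circ\cL$ is l.s.c.\ and below $u$, we have $U_*\circ\cL\le u_*$.

Convexity and \eqref{H2} give $H(x,q,\mu)\ge-C_\mu(1+|x|)(1+|q|)$, so that $\cH$ is finite. The function $\cH(X,\cdot)$ is convex and below $a\|\cdot\|^{p'}+C_0$, hence continuous. Finally, by the inequalities of Jensen and H\"older,
\begin{equation}\label{liftH2}
|\cH(X,Z)-\cH(Y,Z)|\le\omega_R\big(2(1+\|Z\|)\|X-Y\|\big)\quad\text{if }\|X\|^p,\|Y\|^p\le R.
\end{equation}

We shall use two known facts of non-smooth analysis, valid in any reflexive Banach space.

\begin{proposition}\label{prop:fuzzy}
Let $\delta>0$. Let $g$ be real valued and l.s.c.\ and $h$ be Lipschitz on $\bar B(x_0,r)$, with $g+h\ge(g+h)(x_0)-\delta r$ on this ball. Then there are $\hat x\in\bar B(x_0,r/2)$ with $(g+h)(\hat x)\le(g+h)(x_0)$, sequences $x_j,y_j\to\hat x$ with $g(y_j)\to g(\hat x)$, and $q_j\in\partial^-h(x_j)$, $q_j'\in\partial^-g(y_j)$ such that $\|q_j+q_j'\|\le3\delta$.
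\end{proposition}

Indeed, Ekeland's principle \cite{Ekeland} provides such an $\hat x$ which minimizes $g+h+2\delta\|\cdot-\hat x\|$. One then applies Fabian's fuzzy sum rule \cite[Theorem 2.33]{Mord} to this sum, in which all terms but one are Lipschitz.

\begin{proposition}\label{prop:flip}
Let $z$ be Lipschitz on an open set $Q$. Let $\Phi(x,q)$ be convex and continuous in $q$, and continuous in $x\in Q$ uniformly for bounded $q$. Then $\Phi(x,\cdot)\le0$ on $\partial^+z(x)$ for all $x\in Q$ if and only if $\Phi(x,\cdot)\le0$ on $\partial^-z(x)$ for all $x\in Q$.
\end{proposition}

\begin{proof}
Clarke's generalized gradient $\partial_Cz(x)$ is the closed convex hull of the weak limits of sequences $q_j\in\partial^-z(x_j)$ with $x_j\to x$, see \cite[Theorems 2.34 and 3.57]{Mord}. Because $\partial_C(-z)=-\partial_Cz$, the same is true with $\partial^+$ in place of $\partial^-$. These sequences are bounded, and $\Phi(x,\cdot)$ is convex and weakly l.s.c. Thus either property implies $\Phi(x,\cdot)\le0$ on $\partial_Cz(x)$, which contains both $\partial^+z(x)$ and $\partial^-z(x)$.
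\end{proof}

\section{Comparison on bounded sets for a continuous source term}\label{sec:local}

In this section, $E$ is a uniformly smooth Banach space, such as $\Lp$ or $\R\times\Lp$ (products carry the $\ell^2$ norm). Thus $E$ is reflexive and the derivative of $\|\cdot\|^2$ is uniformly continuous on bounded sets. We consider a bounded open set $O\subset E$ and a function $G:O\times E'\to\R$, convex and continuous in its second argument, such that, for some modulus $\omega$,
\begin{equation}\label{G}
|G(x,q)-G(y,q)|\le\omega\big((1+\|q\|)\|x-y\|\big),\qquad\sup_{x\in O,\ \|q\|\le1}G(x,q)<\infty.
\end{equation}
By \eqref{H1} and \eqref{liftH2}, $\cH$ is such a function on every ball of $\Lp$. Our goal is the next statement.

\begin{theorem}\label{thm:local}
Let $f:O\to\R$ be continuous and bounded from below. Let $u:\bar O\to\R$ be u.s.c.\ and bounded, and $v:\bar O\to\R$ be l.s.c.\ and bounded from below. Assume that $u$ is a sub-solution and $v$ a super-solution to
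\begin{equation}\label{eqG}
w+G(x,Dw)=f\quad\text{in }O,
\end{equation}
and that $u\le v$ on $\partial O$. Then $u_*\le v$ in $O$.
\end{theorem}

Doubling the variables would produce a term $f(x)-f(y)$, where $x$ and $y$ are close but do not stay in a compact set, and such a term need not be small. We shall instead select once and for all a ball on which $f$ is almost constant and $u_*-v$ is almost maximal at the center. On this ball, we regularize $u_*$ from below, which preserves this almost maximality.

Since $u_*-v$ has no semi continuity, the ball is selected with the following variant of a lemma usually attributed to Hofer.

\begin{lemma}\label{lem:hofer}
Let $K$ be a complete metric space, $w:K\to\R$ bounded from above and $r:K\to(0,\infty)$ continuous. For all $\bar x\in K$ and $\delta>0$, there is $x_0\in K$ such that $w(x_0)\ge w(\bar x)$ and $w\le w(x_0)+\delta r(x_0)$ on $\bar B(x_0,r(x_0))$.
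\end{lemma}

\begin{proof}
Otherwise, starting from $\bar x$, we build a sequence such that $x_{n+1}\in\bar B(x_n,r(x_n))$ and $w(x_{n+1})>w(x_n)+\delta r(x_n)$. Then $\sum r(x_n)<\infty$, so that $(x_n)$ converges to a point at which $r$ vanishes. This is impossible.
\end{proof}

We regularize with the kernel $P_n(x)=\eps\log(1+n\|x\|^2)$, where $\eps>0$ is fixed. It is Lipschitz, its derivative is uniformly continuous on bounded sets, and
\begin{equation}\label{kernel}
\|DP_n(x)\|\,\|x\|\le2\eps\quad\text{for all }x\text{ and }n.
\end{equation}
For a bounded u.s.c.\ function $w$ on a ball $B=B(x_0,R)$, we set
\[
w^n(t,x)=\sup_{y\in B}\{w(y)-e^tP_n(x-y)\},\qquad(t,x)\in(-1,1)\times B.
\]
Each $w^n$ is Lipschitz, and $w^n(t,x)$ decreases to $w(x)$ as $n\to\infty$.

\begin{lemma}\label{lem:conv}
For $n$ large enough, the following holds for all $|t|<1$ and $x\in B(x_0,R-\eps)$. First, $w^n(t,x)\le\sup_{B(x,\eps)}w$. Second, if $q\in\partial^+[w^n(t,\cdot)](x)$, then there are a maximizing sequence $(y_j)$ for $w^n(t,x)$ and $q_j\in\partial^+w(y_j)$ such that
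\[
\|x-y_j\|<\eps,\qquad q_j\to q,\qquad(1+\|q_j\|)\|x-y_j\|\le7\eps.
\]
If moreover $(s,q)\in\partial^+w^n(t,x)$, then $e^tP_n(x-y_j)\to-s$.
\end{lemma}

\begin{proof}
Take $n$ such that $e^{-1}P_n\ge\sup w-\inf w+1$ outside $B(0,\eps/2)$. Then every maximizing sequence eventually lies in $B(x,\eps/2)$, which proves the first claim.

For large $j$, apply Proposition \ref{prop:fuzzy} to $g=e^tP_n(x-\cdot)-w$ and $h=0$, with $r=\delta=1/j$, around a point where $g\le\inf g+j^{-2}$. This gives a maximizing sequence $(y_j)$ and $q_j\in\partial^+w(y_j)$ such that $q_j+e^tDP_n(x-y_j)\to0$. By \eqref{kernel}, and since $1+2e<7$, the two required bounds hold once finitely many terms are discarded.

For $\|k\|=\varrho$ small, we use $y_j$ as a competitor in $w^n(t,x+k)$ and find
\[
w^n(t,x+k)\ge w^n(t,x)+\langle q_j,k\rangle-o(\varrho)-\delta_j,
\]
where $\delta_j\to0$, and where $o(\varrho)$ is uniform in $j$ and $k$. On the other hand, $w^n(t,x+k)\le w^n(t,x)+\langle q,k\rangle+o(\varrho)$. Taking the supremum over $k$ yields $\limsup_j\|q_j-q\|\le o(\varrho)/\varrho$, hence $q_j\to q$. The same argument in the variable $t$ gives the last claim.
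\end{proof}

Let us record a consequence. Suppose that $u$ is a bounded sub-solution to \eqref{eqG} in $B(x_0,R)\subset O$, and set $u_n=u^n(0,\cdot)$. In Lemma \ref{lem:conv}, we have $\liminf u(y_j)\ge u_n(x)$ and $G(x,q_j)\le G(y_j,q_j)+\omega(7\eps)$. Therefore, for $n$ large, $x\in B(x_0,R-\eps)$ and $q\in\partial^+u_n(x)$,
\begin{equation}\label{supconv}
u_n(x)+G(x,q)\le\sup_{B(x,\eps)}f+\omega(7\eps).
\end{equation}
We now turn this approximation from above into an approximation from below.

\begin{proposition}\label{prop:below}
Let $c\in\R$ and let $u$ be a bounded sub-solution to $u+G(x,Du)=c$ in $B(x_0,4r)\subset O$. For every $\eta>0$, there is a Lipschitz function $z$ on $(-1,1)\times B(x_0,2r)$ such that $z(t,x)\le u_*(x)$, $z(0,x_0)\ge u_*(x_0)-\eta$, and
\begin{equation}\label{zsub}
z(t,x)-s+G(x,q)\le c+\eta\quad\text{for all }(s,q)\in\partial^+z(t,x).
\end{equation}
\end{proposition}

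\begin{proof}
Fix $\eps<r$ such that $\omega(7\eps)\le\eta/2$. By \eqref{supconv} and Proposition \ref{prop:flip}, for $n$ large,
\begin{equation}\label{BJn}
u_n(x)+G(x,q)\le c+\eta/2\quad\text{for }x\in B(x_0,3r),\ q\in\partial^-u_n(x).
\end{equation}
We claim that
\begin{equation}\label{BJ}
u_*(x)+G(x,q)\le c+\eta/2\quad\text{for }x\in B(x_0,3r),\ q\in\partial^-u_*(x).
\end{equation}
Take such $x$ and $q$, and $\delta>0$. For $\varrho\in(0,\delta)$ small enough, $\bar B(x,2\varrho)\subset B(x_0,3r)$ and
\[
u_*(y)-\langle q,y-x\rangle\ge u_*(x)-\delta\varrho/2\quad\text{for }y\in\bar B(x,2\varrho).
\]
By definition of $u_*$, there is $x'\in B(x,\varrho)$ with $u(x')-\langle q,x'-x\rangle<u_*(x)+\delta\varrho/2$. This inequality remains true with $u_n(x')$ in place of $u(x')$ when $n$ is large. Since $u_n\ge u_*$, Proposition \ref{prop:fuzzy} applies to $g=u_n-\langle q,\cdot\rangle$ and $h=0$ on $\bar B(x',\varrho)$. It gives $x''\in B(x,2\varrho)$ and $q''\in\partial^-u_n(x'')$ with $\|q''-q\|\le3\delta$. By \eqref{BJn}, $u_*(x'')+G(x'',q'')\le c+\eta/2$. As $u_*$ is l.s.c.\ and $G$ is continuous, \eqref{BJ} follows by letting $\delta\to0$.

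We now set, for $n$ large,
\[
z(t,x)=\inf_{y\in B(x_0,3r)}\{u_*(y)+e^tP_n(x-y)\}=-(-u_*)^n(t,x).
\]
Only \eqref{zsub} has to be checked. Let $x\in B(x_0,2r)$ and $(s,q)\in\partial^-z(t,x)$. Lemma \ref{lem:conv}, applied to $-u_*$, gives $y_j$ and $q_j\in\partial^-u_*(y_j)$ such that
\[
q_j\to q,\qquad u_*(y_j)\to z(t,x)-s,\qquad G(x,q_j)\le G(y_j,q_j)+\eta/2.
\]
With \eqref{BJ}, this proves the inequality of \eqref{zsub} on the sub-differentials of $z$. Proposition \ref{prop:flip}, in $\R\times E$, transfers it to the super-differentials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Assume that $u_*(\bar x)-v(\bar x)=6\eta>0$ for some $\bar x\in O$. Let $M$ be an upper bound for $|u|$ and for $G(x,q)-f(x)$ over $x\in O$ and $\|q\|\le1$. Choose $\theta\in(0,1)$ such that $(1-\theta)M\le\eta$, and set
\[
w=\theta u_*-v,\qquad K=\{x\in\bar O:\theta u(x)-v(x)\ge5\eta\},\qquad\delta=\tfrac16\min(\eta,1-\theta).
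\]
Then $w(\bar x)\ge5\eta$, so that $\bar x\in K$. The set $K$ is closed, and it is contained in $O$ because $u-v\ge4\eta$ on $K$.

For $x\in K$, let $4r(x)$ be the largest $R\le1$ such that $B(x,R)\subset O$ and the oscillation of $f$ on $B(x,R)$ is at most $\eta$. The function $r$ is positive and Lipschitz. Lemma \ref{lem:hofer} gives $x_0\in K$ such that, with $r=r(x_0)$,
\[
w(x_0)\ge5\eta,\qquad w\le w(x_0)+\delta r\quad\text{on }\bar B(x_0,r).
\]
The second inequality holds on the whole ball, since $w<5\eta$ outside $K$.

Let $z$ be given by Proposition \ref{prop:below}, with $c=\sup_{B(x_0,4r)}f$ and with $\delta r$ in place of $\eta$. On the closed ball of $\R\times E$ with center $(0,x_0)$ and radius $r$,
\[
v(x)-\theta z(t,x)\ge-w(x_0)-\delta r\ge v(x_0)-\theta z(0,x_0)-2\delta r.
\]
Proposition \ref{prop:fuzzy} thus provides a point $(\hat t,\hat x)$ such that
\begin{equation}\label{gap}
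\theta z(\hat t,\hat x)-v(\hat x)\ge5\eta-\delta r,
\end{equation}
sequences $(t_j,x_j)\to(\hat t,\hat x)$ and $y_j\to\hat x$ with $v(y_j)\to v(\hat x)$, and elements $(s_j,q_j)\in\partial^+z(t_j,x_j)$ and $q_j'\in\partial^-v(y_j)$ such that
\[
\theta|s_j|\le6\delta\le\eta,\qquad\|q_j'-\theta q_j\|\le6\delta\le1-\theta.
\]
In particular, $q_j'=\theta q_j+(1-\theta)e_j$ with $\|e_j\|\le1$. The super-solution property and the convexity of $G$ yield
\[
-v(y_j)\le G(y_j,q_j')-f(y_j)\le\theta\big(G(y_j,q_j)-f(y_j)\big)+\eta.
\]
Since $z$ is Lipschitz, $(q_j)$ is bounded, so that $G(y_j,q_j)=G(x_j,q_j)+o(1)$. Moreover, $f(y_j)\ge c-\eta$. Hence, by \eqref{zsub},
\[
G(y_j,q_j)-f(y_j)\le-z(t_j,x_j)+s_j+\delta r+\eta+o(1).
\]
In the limit, we obtain $\theta z(\hat t,\hat x)-v(\hat x)\le3\eta+\delta r$. This contradicts \eqref{gap}, because $\delta r<\eta$.
\end{proof}

\section{On the truncation of sub-solutions}\label{sec:trunc}

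To use Theorem \ref{thm:local}, we have to replace a sub-solution by one which is bounded on bounded sets and sufficiently negative at infinity. The structure condition which allows this is
\begin{equation}\label{S}\tag{S}
\exists\,0<\theta_0<\tau_0<1,\ \exists C,\ \forall x,q,\mu,\qquad H(x,\theta_0q,\mu)\le\tau_0H(x,q,\mu)+C.
\end{equation}
By convexity and \eqref{H1}, this inequality always holds with $\tau_0=\theta_0$. It follows that \eqref{S} is satisfied whenever $H$ is bounded from below, which is the case in \cite[Theorem 5.3]{BL}. An example which is not bounded from below is, for $d=1$, $H(q)=-\sqrt{1+q}$ if $q\ge0$ and $H(q)=-1-q/2$ otherwise, with $\theta_0=1/4$ and $\tau_0=1/2$.

Subtracting the same constant from $H$ and $F$ does not change the equation, so we may use the following normalization.

\begin{lemma}\label{lem:norm}
Assume \eqref{S}. After subtracting a constant from $H$, there is $\beta\in(0,1)$ such that, for all $x,q,\mu$ and $\theta\in(0,1]$,
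\begin{equation}\label{norm}
H(x,q,\mu)\le a|q|^{p'},\qquad H(x,\theta q,\mu)\le\theta^\beta H(x,q,\mu).
\end{equation}
\end{lemma}

\begin{proof}
We omit $x$ and $\mu$. After subtracting $\max(C_0,C/(1-\tau_0))$, we have the first inequality and $H(\theta_0q)\le\tau_0H(q)$. Let $\beta=(1-\tau_0)/(1-\theta_0)$ and $\theta\in[\theta_0,1]$. Convexity between $0$ and $q$ gives $H(\theta q)\le\theta H(q)$. Convexity between $\theta_0q$ and $q$ gives $H(\theta q)\le(1-\beta(1-\theta))H(q)$. Since $\theta\le\theta^\beta\le1-\beta(1-\theta)$, we obtain $H(\theta q)\le\theta^\beta H(q)$, whatever the sign of $H(q)$. We conclude by writing any $\theta\in(0,1]$ as a finite product of elements of $[\theta_0,1]$.
\end{proof}

For $\alpha,A>0$ and $s\in\R$, we define
\[
\rho_A(s)=\big(1+(s_+/A)^\alpha\big)^{-1/\alpha},\qquad\phi_A(s)=s\,\rho_A(s).
\]
For $s>0$, $\phi_A(s)=(s^{-\alpha}+A^{-\alpha})^{-1/\alpha}$ is a soft minimum of $s$ and $A$. The function $\phi_A$ is an increasing $C^1$ diffeomorphism from $\R$ onto $(-\infty,A)$, it satisfies $\phi_A'=\rho_A^{1+\alpha}\in(0,1]$, and $\phi_A(s)$ increases to $s$ as $A\to\infty$.

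\begin{theorem}\label{thm:trunc}
Assume \eqref{norm}. Let $k>1$ and $\psi\in C^1(\Lp)$ be such that
\begin{equation}\label{psi}
\psi+a\|kD\psi\|^{p'}\le f.
\end{equation}
Define $\alpha>0$ by $\frac1{1+\alpha}=\beta+\frac{1-\beta}k$. If $u\ge\psi$ is a sub-solution to \eqref{lift}, then so is
\[
u_A:=\psi+\phi_A(u-\psi),
\]
for every $A>0$.
\end{theorem}

\begin{proof}
The function $u_A$ is u.s.c. Let $\hat Z\in\partial^+u_A(X)$. All functions being evaluated at $X$, set $s=u-\psi\ge0$, $\rho=\rho_A(s)$ and $\theta=\phi_A'(s)=\rho^{1+\alpha}$. Composing $u_A-\psi$ with the increasing $C^1$ function $\phi_A^{-1}$, we see that
\begin{equation}\label{chain}
\hat Z=\theta Z+(1-\theta)D\psi\quad\text{for some }Z\in\partial^+u(X).
\end{equation}
Set $\sigma=1-(1-\theta)/k$ and $\tau=\sigma^{1-\beta}\theta^\beta$. By concavity of the power $1/k$, we have $\theta\le\theta^{1/k}\le\sigma\le1$. The choice of $\alpha$ then gives
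\[
\rho=\theta^{\beta+(1-\beta)/k}\le\tau\le\sigma.
\]
We rewrite \eqref{chain} as $\hat Z=\sigma\frac\theta\sigma Z+(1-\sigma)kD\psi$. Convexity, \eqref{norm} and \eqref{psi} yield
\[
\cH(X,\hat Z)\le\tau\cH(X,Z)+(1-\sigma)(f-\psi).
\]
Since $\cH(X,Z)\le f-u$ and $f-\psi\ge0$, we conclude that
\[
\cH(X,\hat Z)\le\tau(f-u)+(1-\tau)(f-\psi)=f-\psi-\tau s\le f-\psi-\rho s=f-u_A.\qedhere
\]
\end{proof}

\section{Comparison principles for unbounded solutions}\label{sec:comp}

\subsection{Main result}

The admissible growth is dictated by the functions $\psi(X)=-\lambda\|X\|^p$ with $\lambda\ge0$, for which
\[
\psi+a\|D\psi\|^{p'}=-g(\lambda)\|X\|^p,\qquad g(\lambda):=\lambda-a(p\lambda)^{p'}.
\]
The function $g$ is strictly concave. Its maximum is
\[
\kappa_*=p^{-2}(app')^{1-p},
\]
and it is reached at $p\kappa_*$. For $\kappa<\kappa_*$, we let $\lambda_+(\kappa)$ be the solution of $g(\lambda)=\kappa$ in $(p\kappa_*,\infty)$. For instance, if $p=2$ and $a=1/2$, then $\kappa_*=1/8$ and $\lambda_+(0)=1/2$.

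\begin{theorem}\label{thm:main}
Let $U$ be a sub-solution and $V$ a super-solution to \eqref{hjb}, with $V\ge-\lambda M_p-C$ for some constants $\lambda$ and $C$. Assume one of the following.
\begin{enumerate}
\item[(i)] $H$ satisfies \eqref{S}, $F\ge-\kappa M_p-C$ with $\kappa<\kappa_*$, and $\lambda<\lambda_+(\kappa)$.
\item[(ii)] $H$ is bounded from below and $\lambda\le\kappa_*$.
\end{enumerate}
Then $U_*\le V$. Moreover, $U\le V$ if $U$ is continuous or if $F$ is uniformly continuous on bounded sets.
\end{theorem}

Note that (ii) involves no bound on $F$, and that the hypotheses of \cite[Theorem 5.3]{BL} imply both (i) and (ii), with $\kappa$ and $\lambda$ positive and arbitrarily small.

\begin{proof}
We start with case (i), and assume \eqref{norm} thanks to Lemma \ref{lem:norm}, enlarging $C$ if needed. Choose $\lambda_1$ such that $\max(\lambda,p\kappa_*)<\lambda_1<\lambda_+(\kappa)$. Then $g(\lambda_1)>\kappa$, so that $\lambda_1-a(kp\lambda_1)^{p'}\ge\kappa$ for some $k>1$. The function
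\[
\psi(X)=-\lambda_1\|X\|^p-C
\]
satisfies \eqref{psi}, and in particular it is a sub-solution. The maximum of two sub-solutions being a sub-solution, we may replace $u$ by $\max(u,\psi)$.

Fix $A>0$. By Theorem \ref{thm:trunc}, $u_A$ is a sub-solution, and $\psi\le u_A\le\psi+A$. Since $\lambda_1>\lambda$, for all large $R$ we have
\begin{equation}\label{bdry}
v\ge\psi+A+1\quad\text{on }\partial B(0,R).
\end{equation}
Both $f$ and $v$ are bounded from below on $\bar B(0,R)$. Theorem \ref{thm:local} thus gives
\[
\psi+\phi_A(u_*-\psi)=(u_A)_*\le v\quad\text{in }B(0,R).
\]
Letting $R\to\infty$ and then $A\to\infty$, we obtain $u_*\le v$. Hence $U_*\le V$, which also settles the case of a continuous $U$.

Suppose now that $F$ is uniformly continuous on bounded sets, and let $\eta>0$. With $A$ and $R$ as above, consider $\tilde u=(u_A)^n(0,\cdot)$, the supremum being taken over $B(0,R+1)$. Take $\eps$ small and then $n$ large. By \eqref{supconv}, $\tilde u-\eta$ is a Lipschitz sub-solution in $B(0,R)$. By Lemma \ref{lem:conv}, and because $\psi$ is Lipschitz on bounded sets, $\tilde u\le\psi+A+1$ on $\bar B(0,R)$. In view of \eqref{bdry}, Theorem \ref{thm:local} gives $u_A-\eta\le\tilde u-\eta\le v$ in $B(0,R)$. We let $\eta\to0$, $R\to\infty$ and $A\to\infty$ to obtain $u\le v$.

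We now reduce case (ii) to case (i). Adding a constant to $H$ and $F$, we assume that $H\ge0$. Set
\[
f_0(X)=-\kappa_*\|X\|^p-C,\qquad\psi_0(X)=-p\kappa_*\|X\|^p-C-C_0,
\]
so that $\psi_0+\cH(X,D\psi_0)\le f_0\le v$. For $c\in(0,1)$, consider the equation
\begin{equation}\label{eqc}
w+c\,\cH(X,Dw)=f_c:=\max\big(cf+(1-c)f_0,\,f_0\big).
\end{equation}
The function $v$ is a super-solution. Indeed, for $Z\in\partial^-v(X)$, the quantity $v+c\cH(X,Z)$ is at least $v\ge f_0$, and it equals $c(v+\cH(X,Z))+(1-c)v\ge cf+(1-c)f_0$.

The function $w_c=cu+(1-c)\psi_0$ is a sub-solution. Indeed, its super-differential consists of the $cZ+(1-c)D\psi_0$ with $Z\in\partial^+u(X)$, and, since $c\cH\le\cH$ and $\cH(X,\cdot)$ is convex,
\[
w_c+c\cH\big(X,cZ+(1-c)D\psi_0\big)\le c\big(u+\cH(X,Z)\big)+(1-c)f_0\le f_c.
\]

The Hamiltonian $cH$ satisfies \eqref{S}, and it satisfies \eqref{H1} with $ca$ in place of $a$. Its critical constant is therefore $c^{1-p}\kappa_*>\kappa_*$. Since $f_c\ge f_0$ and $v\ge f_0$, case (i) applies to \eqref{eqc} with $\kappa=\lambda=\kappa_*$. It gives $cu_*+(1-c)\psi_0\le v$. If $F$ is uniformly continuous on bounded sets, then so is $f_c$, and we get $w_c\le v$. It remains to let $c\to1$.
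\end{proof}

\begin{corollary}
Under (i) or (ii), two solutions $U_1,U_2\ge-\lambda M_p-C$ to \eqref{hjb} have the same l.s.c.\ envelope. If $F$ is uniformly continuous on bounded sets, they are equal and continuous.
\end{corollary}

\begin{proof}
We have $(U_1)_*\le(U_1^*)_*\le(U_2)_*$, and $U_1^*\le(U_2)_*$ in the second case. We then exchange the indices.
\end{proof}

\subsection{Optimality and extensions}

\subsubsection{Structure of the Hamiltonian}

In \cite[Section 5.2.1]{BL}, the comparison principle is extended to the Hamiltonians $H(q)$ which have a point of minimum. The next result identifies all the Hamiltonians $H(q)$ for which it holds. We make no claim of necessity when $H$ depends on $x$ or $\mu$.

\begin{theorem}\label{thm:nec}
Let $H=H(q)$ be convex and satisfy \eqref{H1}. If \eqref{S} fails, then there are a continuous $F$, a continuous sub-solution $U$ and a super-solution $V$, all three bounded from below and bounded on bounded sets, such that $\sup(U-V)=+\infty$. Hence \eqref{S} is necessary and sufficient for the conclusion of Theorem \ref{thm:main}(i), as well as for the one of \cite[Theorem 5.3]{BL}.
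\end{theorem}

\begin{proof}
We may assume that $H(0)=0$, and we write $\cH(Z)=\E[H(Z)]$. Define
\[
L(y)=\sup_q\{-q\cdot y-H(q)\}\in[0,\infty].
\]
Then $H(q)=\sup_y\{-q\cdot y-L(y)\}$, and $L(y)\ge c|y|^p-C$ for some $c>0$, by \eqref{H1}. If $L$ is finite at a single point $y$, then $H(q)=-q\cdot y$, and $y\ne0$ since \eqref{S} fails. In this case, $u(X)=\exp(y\cdot\E[X]/|y|^2)$ and $v=f=0$ answer the question. From now on, $L$ is finite at two points at least.

\emph{Step 1: a random velocity which cannot be slowed down.} Suppose that $L(y/2)\le K(1+L(y))$ for some $K>1$ and all $y$. Then
\[
H(q)\ge\sup_y\{-q\cdot y/2-KL(y)\}-K=KH\Big(\frac q{2K}\Big)-K,
\]
which is \eqref{S} with $\theta_0=1/(2K)$ and $\tau_0=1/K$. Hence, for every $n\ge1$, there is $y_n$ such that $L(y_n)<\infty$ and $L(y_n/2)>2^n(1+L(y_n))$. Choose also $y_0\ne y_1$ with $L(y_0)<\infty$. Let $\xi$ be a random variable whose law is proportional to
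\[
\sum_{n\ge0}\frac{2^{-n}}{1+L(y_n)}\,\delta_{y_n}.
\]
Then $\xi$ is not constant and $\E[L(\xi)]<\infty$, so that $\xi\in\Lp$. Moreover $\E[L(\xi/2)]=\infty$, and thus, by convexity,
\begin{equation}\label{slow}
\E[L(\theta\xi)]=\infty\quad\text{for all }\theta\le1/2.
\end{equation}

\emph{Step 2: dual gradient fields.} The variables $\nabla\chi(\xi)$, for $\chi\in C_c^\infty(\R^d)$, are dense among the functions of $\xi$ which belong to $\mathbb L^{p'}$. Indeed, let $y$ be an atom of $\cL(\xi)$, $e\in\R^d$, and let $\zeta_0\in C_c^\infty$ equal $1$ near $0$. The gradients of $x\mapsto e\cdot(x-y)\zeta_0(n(x-y))$ are uniformly bounded and converge pointwise to $e\mathbf 1_{\{y\}}$. The claim follows because $\cL(\xi)$ is purely atomic.

For $s\in\R$, define
\[
h(s)=\inf\big\{\cH(\nabla\chi(\xi)):\chi\in C_c^\infty(\R^d),\ \langle\nabla\chi(\xi),\xi\rangle=s\big\}.
\]
This function is convex. It is finite, because the constraint can be met ($\xi\neq0$) and $h(s)\ge-s-\E[L(\xi)]$. Using the density above, and then optimizing on finitely many atoms at a time, we find that for all $\theta\in\R$
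\[
\sup_s\{-\theta s-h(s)\}=\sup_\chi\E\big[-\theta\xi\cdot\nabla\chi(\xi)-H(\nabla\chi(\xi))\big]=\E[L(\theta\xi)].
\]
Convex duality in $\R$, \eqref{slow} and $L\ge0$ now give $h(s)\le-s/2$ for $s\ge0$. Thus, for every integer $s\ge0$, there is $\chi_s\in C_c^\infty(\R^d)$ such that
\begin{equation}\label{chis}
\langle\nabla\chi_s(\xi),\xi\rangle=s,\qquad\cH(\nabla\chi_s(\xi))\le1-s/2.
\end{equation}
We interpolate linearly in $s$, and then mollify in $s$ with an even kernel supported in $[-1,1]$. By convexity, both operations preserve \eqref{chis}. We obtain a family $(\chi_s)_{s>1}$ which satisfies \eqref{chis}, is smooth in $(s,x)$, and is compactly supported in $x$, locally uniformly in $s$.

\emph{Step 3: the sub-solution and the source term.} For $t>0$, set $\Psi(t,x)=t\chi_{2e^{2t}}(x/t)$ and
\[
J(t,X)=e^{2t}+\E[\Psi(t,X)]-\E[\Psi(t,t\xi)].
\]
The function $J$ is $C^1$ on $(0,\infty)\times\Lp$, and it is bounded together with its derivatives when $t$ stays in a compact set. By \eqref{chis},
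\[
J(t,t\xi)=e^{2t},\qquad(\partial_tJ)(t,t\xi)=0,\qquad\cH(D_XJ(t,t\xi))\le1-e^{2t}.
\]
Let $t(X)=\|X\|/\|\xi\|$ and $N(X)=\|X-\E[X]\|/\|\xi-\E[\xi]\|$. Let $\zeta$ be smooth, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. We set $w(0)=0$ and
\[
w(X)=J(t(X),X)\,\zeta(t(X))\,\zeta\big(N(X)/t(X)\big),\qquad f=\big(w+\cH(Dw)\big)_+,\qquad u=w_+.
\]
The function $w$ is $C^1$. The functions $u$ and $f$ are continuous, non-negative and bounded on bounded sets, and they depend only on $\cL(X)$. Moreover, $u$ is a sub-solution, as the maximum of the sub-solutions $w$ and $0$. On the closed set
\[
\Sigma=\{X\in\Lp:\cL(X)=\cL(t\xi)\text{ for some }t\ge1\},
\]
we have $u=e^{2t(X)}$ and $f\le1$.

\emph{Step 4: the super-solution.} Let $c_1=1+\E[L(\xi)]$. Since $f$ is bounded on bounded sets and vanishes where $t(X)>4N(X)$, there is a continuous function $\Lambda:\R_+\to[c_1,\infty)$ such that $f\le\Lambda(N)$. Define
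\[
v=c_1\ \text{ on }\Sigma,\qquad v=\Lambda(N)\ \text{ outside }\Sigma.
\]
This function is l.s.c., positive and bounded on bounded sets, and it depends only on $\cL(X)$. Let $Z\in\partial^-v(X)$.

If $X\notin\Sigma$, then $v$ is unchanged when a small deterministic vector is added to $X$. Hence $\E[Z]=0$, and $\cH(Z)\ge H(0)=0$ by Jensen's inequality. Thus $v+\cH(Z)\ge\Lambda(N)\ge f$ at $X$.

If $X\in\Sigma$, write $X=t\xi'$ with $\cL(\xi')=\cL(\xi)$. Then $v(X+s\xi')=v(X)$ for $s>0$, so that $\langle Z,\xi'\rangle\le0$. Hence $\cH(Z)\ge-\langle Z,\xi'\rangle-\E[L(\xi')]\ge1-c_1$, and $v+\cH(Z)\ge1\ge f$ at $X$.

Therefore $v$ is a super-solution, while $(u-v)(t\xi)=e^{2t}-c_1\to\infty$.
\end{proof}

\subsubsection{Growth from below}

The pairs $(\kappa,\lambda)$ which are covered neither by (i) nor by (ii) are exactly those of the next statement. The ranges in Theorem \ref{thm:main} are thus optimal within the class defined by \eqref{H1}, endpoints included.

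\begin{proposition}
Assume either that $\kappa<\kappa_*$ and $\lambda\ge\lambda_+(\kappa)$, or that $\kappa\ge\kappa_*$ and $\lambda>\kappa_*$. Then there are $H(x,q)$, convex in $q$ and satisfying \eqref{H2} and $0\le H\le a|q|^{p'}$, a continuous $F\ge-\kappa M_p$, a classical sub-solution $U$ and a classical solution $V\ge-\lambda M_p$, such that $U\not\le V$.
\end{proposition}

\begin{proof}
In the first case, take $H=a|q|^{p'}$, $F=-\kappa M_p$, $U=-p\kappa_*M_p$ and $V=-\lambda_+(\kappa)M_p$.

In the second case, take $F=-\kappa_*M_p$ and
\[
H(x,q)=\Big(-\frac{x\cdot q}p-\kappa_*|x|^p\Big)_+.
\]
This function vanishes unless $p\kappa_*|x|^{p-1}<|q|$. It is therefore $2|q|$-Lipschitz in $x$, which gives \eqref{H2}. For $x\ne0$, write $|q|=p\ell|x|^{p-1}$. Since $g(\ell)\le\kappa_*$,
\[
H(x,q)\le(\ell-\kappa_*)_+|x|^p\le a(p\ell)^{p'}|x|^p=a|q|^{p'}.
\]
The first inequality is an equality for $q=-p\ell|x|^{p-2}x$. Hence $-\ell M_p$ is a classical solution for every $\ell\ge\kappa_*$, and we take $U=-\kappa_*M_p$ and $V=-\lambda M_p$.
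\end{proof}

\subsubsection{Regularity of the source term}

The envelope $U_*$ cannot be replaced by $U$ in the first conclusion of Theorem \ref{thm:main}, even when all functions are bounded.

\begin{proposition}\label{prop:cex}
Let $d\ge2$ and $H(q)=|q_1|^{p'}$. There are a bounded continuous $F$, a bounded sub-solution $U$ and a bounded continuous super-solution $V$ such that $U\not\le V$.
\end{proposition}

\begin{proof}
Let $X_1,X_2$ be the first two coordinates of $X$, and $m(X)=\E[X_2]$. Set
\[
\varphi(X)=\big\|(X_1-1/|m(X)|)_+\big\|\ \text{ if }m(X)\ne0,\qquad\varphi(X)=0\ \text{ otherwise}.
\]
The function $\varphi$ is $1$-Lipschitz in $X_1$. It is continuous on $\Lp$, because $\|(X_1-R)_+\|\to0$ as $R\to\infty$ for each $X$. Where it is positive, it is differentiable in $X_1$, with a derivative of norm $1$. Define
\[
f=e^{-\varphi}+e^{-p'\varphi},\qquad v=e^{-\varphi},\qquad u=v+\mathbf 1_{\{m=0\}}.
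\]

The function $u$ is u.s.c. Let $Z\in\partial^+u(X)$. If $m(X)\ne0$, then $\|Z_1\|\le e^{-\varphi(X)}$. If $m(X)=0$, then $Z_1=0$ and $u(X)=f(X)=2$. Since $\cH(Z)=\|Z_1\|^{p'}$, $u$ is a sub-solution.

Let now $Z\in\partial^-v(X)$. If $\varphi(X)>0$, then $\|Z_1\|=e^{-\varphi(X)}$ and the equation holds at $X$. We show that the case $\varphi(X)=0$ cannot occur. Fix $t>0$ small, so that $m(X)+t^2\ne0$. Take events $A_n$ of probability $1/n$, and set $Y_n=(tn^{1/p}\mathbf 1_{A_n},t^2,0,\dots,0)$. Then $\|Y_n\|\le t+t^2$, $\langle Z,Y_n\rangle\to t^2\E[Z_2]$, and
\[
\varphi(X+Y_n)\ge t-\big\|(X_1-1/|m(X)+t^2|)\mathbf 1_{A_n}\big\|\longrightarrow t.
\]
The definition of $\partial^-v(X)$ would then give $e^{-t}-1\ge-o(t)$ as $t\to0$, which is false. Hence $v$ is a super-solution, whereas $u=2>1=v$ on $\{m=0\}$.
\end{proof}

\begin{remark}
The last step of the proof of \cite[Theorem 5.3]{BL} needs $F(\mu)-F(\nu)\to0$ when $\mathcal W_p(\mu,\nu)\to0$ within a bounded set, which amounts to uniform continuity on bounded sets. Proposition \ref{prop:cex} shows that the doubling of variables, which applies equally to u.s.c.\ sub-solutions, cannot by itself dispense with such an assumption. Theorem \ref{thm:main} shows that the statement of \cite{BL} is nevertheless true for every continuous $F$.
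\end{remark}

\subsubsection{Time dependent equations}

We end with the equation
\begin{equation}\label{hjbt}
\partial_tU+\int_{\R^d}H(x,D_\mu U,\mu)\,\mu(dx)=F(\mu)\quad\text{in }(0,T)\times\Pp,
\end{equation}
understood through its lift on $(0,T)\times\Lp$. Here neither \eqref{S} nor a restriction on the constants is needed. The next result extends \cite[Theorem 5.4]{BL}.

\begin{theorem}
Let $U$ be continuous and $V$ be l.s.c.\ on $[0,T)\times\Pp$. Assume that they are respectively a sub-solution and a super-solution to \eqref{hjbt}, and that $V$ and $F$ are above $-C(1+M_p)$ for some $C>0$. If $U(0,\cdot)\le V(0,\cdot)$, then $U\le V$.
\end{theorem}

\begin{proof}
Let $M=C+C_0+a(p(C+2))^{p'}$. By iteration, it suffices to prove the result on $[0,T_1)$ for every $T_1<\min(T,1/M)$. For $t\le T_1$, the function
\[
\psi(t,X)=-(C+1+Mt)(1+\|X\|^p)
\]
is a classical sub-solution, and $v-\psi\ge\|X\|^p$. Replace $u$ by $\max(u,\psi)$ and set $u_A=\psi+\phi_A(u-\psi)\le u$, with $\alpha=1$. As there is no zero order term, \eqref{chain}, written in the variables $(t,X)$, and convexity show that $u_A$ is a sub-solution.

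Let $\chi\ge0$ be $C^1$ on $[0,T_1]$, with $\chi(T_1)\ge A$ and $\chi'\ge2\eta$ for some $\eta>0$. For $R$ large, $\tilde u=u_A-\chi(t)$ is below $v$ on the boundary of $O=(0,T_1)\times B(0,R)$. Choose $\ell>0$ such that $\ell\tilde u\le\eta$ and $\ell v\ge-\eta$ in $O$. Then $\tilde u$ and $v$ are a sub-solution and a super-solution to
\[
w+\ell^{-1}\big(\partial_tw+\cH(X,D_Xw)\big)=\ell^{-1}(f-\eta)\quad\text{in }O.
\]
Since $\tilde u$ is continuous and bounded in $\bar O$, Theorem \ref{thm:local} in $\R\times\Lp$ gives $\tilde u\le v$. For a given $t<T_1$, $\chi(t)$ can be taken arbitrarily small. Hence $u_A\le v$, and we let $A\to\infty$.
\end{proof}

\end{document}
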